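# $p$-adic purity in log convergent topoi: the case of an arbitrary fine log scheme

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Nakkajima and Shiho proved the $p$-adic purity in the convergent topos for a smooth scheme with a simple normal crossing divisor. We prove it for every fine log scheme of finite type, with no smoothness or saturation hypothesis and with coefficients. The result is the convergent analogue of the formula of Kato and Nakayama. More generally we treat the morphism forgetting a part of a log structure, and over a base with trivial log structure we determine exactly when the purity holds. We also identify the filtration by the number of log poles with the canonical filtration.

**Contents**

§1. Introduction
§2. Completed tensor products in log convergent topoi
§3. Log de Rham complexes of toric tubes
§4. $p$-adic purity
§5. Comparison theorem
§6. The converse of the purity
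References

## 1. Introduction

We begin with the earlier results.

Fix a complete discrete valuation ring $\mathcal V$ of mixed characteristic $(0,p)$, with perfect residue field $\kappa$ and fraction field $K$. Fix also an element $\pi\neq0$ of its maximal ideal. Let $S$ be a fine log $p$-adic formal scheme, flat and topologically of finite type over $\mathcal V$, and put $S_1:=S \bmod \pi$.

Suppose first that $S$ has trivial log structure, that $X/S_1$ is smooth, and that $D$ is a relative simple normal crossing divisor (SNCD) on $X$. Let $\epsilon$ be the morphism of convergent topoi forgetting the log structure. The $p$-adic purity of Nakkajima and Shiho [NS, (1.1)] is the isomorphism

$$R^k\epsilon_*\mathcal K_{(X,D)/S}\simeq a^{(k)}_{{\rm conv}*}\big(\mathcal K_{D^{(k)}/S}\otimes\varpi^{(k)}_{\rm conv}(D/S)\big).\tag{1.0.1}$$

Here $a^{(k)}\colon D^{(k)}\to X$ is the disjoint union of the $k$-fold intersections of the components of $D$, and $\varpi^{(k)}$ is the orientation sheaf. They deduce that the filtration by the number of log poles is the canonical filtration [NS, (1.2)]. They also allow the log structure of a second, transversal SNCD to be retained [NS, (8.8)]. Later Nakkajima [N] proved a "semi-purity" for a modified direct image complex of a simple normal crossing log (SNCL) scheme. Both results are confined to normal crossings.

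In the complex and $l$-adic theories there is no such restriction. For every fs log scheme, the $k$-th higher direct image of the constant sheaf is $\bigwedge^k(M^{\rm gp}/\mathcal O^*)$, up to a Tate twist [KN, (1.5), (2.4)]. Our aim is the convergent analogue of this formula.

Let $Y$ be **any** scheme of finite type over $S_1$. Let $N\subset M$ be fine log structures on $Y$, and let $Y_N:=(Y,N)$ be a log scheme over $S_1$. Put $Y_M:=(Y,M)$ and

$$\epsilon\colon (Y_M/S)_{\rm conv}\longrightarrow (Y_N/S)_{\rm conv},\qquad \Lambda^k:=\textstyle\bigwedge^k(M^{\rm gp}/N^{\rm gp}).$$

Let $E$ be a coherent isocrystal on $Y_N/S$.

The ordinary tensor product $\Lambda^k\otimes E$ cannot be the answer, since the right side of (1.0.1) consists of all functions on open tubes. In §2 we define a completed tensor product $F\widehat\otimes E$ for a Zariski sheaf $F$ on $Y$. It is left exact in $F$, and $\mathbb Z_Z\widehat\otimes E=i_{{\rm conv}*}i^*_{\rm conv}E$ for a closed immersion $i\colon Z\to Y$. Consider the following condition.

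> $(*)$ If $y\in Y$, $m\in M_y$, and $m^n\in N_y^{\rm gp}$ for some integer $n\geq1$ prime to $p$, then $m\in N_y$.

It holds **for every $M$ when $N$ is trivial**. It also holds when each $N_y$ is a face of $M_y$, and when $Y_M\to Y_N$ is exact and the torsion of $M^{\rm gp}/N^{\rm gp}$ is $p$-primary.

We prove three theorems.

**Theorem 1.1 ($p$-adic purity).** *Assume $(*)$. For every $k\geq0$ there is a unique isomorphism*

$$R^k\epsilon_*(\epsilon^*E)\overset{\sim}{\longrightarrow}\Lambda^k\,\widehat\otimes\,E\tag{1.1.1}$$

*which sends the class of $e\,d\log m_1\wedge\dots\wedge d\log m_k$ to $(m_1\wedge\dots\wedge m_k)\otimes e$.*

**Theorem 1.2 (Converse of the purity).** *Assume that $S$ has trivial log structure. Then the following are equivalent:*

1. *$(*)$ holds.*
2. *(1.1.1) holds for all $k$ and $E$.*
3. *$\mathcal K_{Y_N/S}\to\epsilon_*\mathcal K_{Y_M/S}$ is an isomorphism.*

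**Theorem 1.3 (Comparison theorem).** *Assume that $N_y$ is a face of $M_y$ for all $y$; for example, let $N$ be trivial. Let $Y_M\to\mathcal P$ be an immersion into a formally log smooth $p$-adic formal scheme over $S$. Let $(C_{\rm conv}(E),P)$ be the linearized log de Rham complex, filtered by the number of log poles (§5), and let $\tau$ be the canonical filtration. Then there is a canonical isomorphism*

$$(R\epsilon_*\epsilon^*E,\tau)\simeq(C_{\rm conv}(E),P)$$

*in the filtered derived category.*

For an SNCD we have $\Lambda^k=a^{(k)}_*\varpi^{(k)}_{\rm zar}$, so (1.1) contains (1.0.1) and [NS, (8.8)]. For an SNCL scheme over a family of log points, take for $N$ the log structure of the base. Then (1.1) computes the convergent nearby cycle sheaves themselves. It also covers toric singularities, non-saturated monoids, and log schemes which are not log smooth at all.

**Corollary 1.4.** *(1) Assume $(*)$. There is a spectral sequence*

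$$E_2^{s,k}=H^s((Y_N/S)_{\rm conv},\Lambda^k\widehat\otimes E)\Longrightarrow H^{s+k}((Y_M/S)_{\rm conv},\epsilon^*E).$$

*Each $\Lambda^k\widehat\otimes E$ has a finite right resolution by finite sums of sheaves $i_{{\rm conv}*}i^*_{\rm conv}E$, for closed immersions $i$.*

*(2) For every proper fine log scheme over $\kappa$, the log convergent cohomology groups over $\operatorname{Spf}\mathcal V$ (with trivial log structure) are finite dimensional.*

The proof cannot use Poincaré residues. We work instead on the Berkovich generic fibre of an enlargement, with closed tubes of varying radius. Near each point, a pigeonhole argument gives a radius at which the boundary functions are either very small or almost units. At that radius the de Rham complex can be computed. We then show that the completed tensor product has no higher derived functors on $\Lambda^k$.

The decomposition of a toric de Rham complex by characters, and its contraction by invariant vector fields, are classical; see [D], [KN] and [O2, Chap. V]. Constant log structures were studied in the $p$-adic setting in [O1].

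In §2 we define and study $\widehat\otimes$. In §3 we make the local computation. In §4 we prove (1.1) and (1.4), in §5 we prove (1.3), and in §6 we prove (1.2). We also show in §6 that (1.1) does not extend to isocrystals with log poles.

**Notations.** (1) Log structures are Zariski log structures, and the sites are those of [NS, §2]. Thus an enlargement $T=(U,T,\iota,u)$ of $Y_N/S$ is flat over $\mathcal V$, and $u\colon U\to Y_N$ is strict. Morphisms of enlargements are strict. We put $\overline M:=M/\mathcal O^*$.

(2) Analytic spaces are Berkovich spaces, and "affinoid" means strictly affinoid. We normalize $|p|=p^{-1}$ and put $v:=-\log_p|\cdot|$. The letters $\gamma,\delta$ denote positive rational numbers.

(3) For an affine enlargement $T$, we write $\mathcal E$ for the coherent sheaf on $T_K$ given by $E_T$. The tube of a closed subset $Z\subset U$ is the open subset $]Z[\ \subset T_K$.

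## 2. Completed tensor products in log convergent topoi

We use three known facts.

**(A)** ([Ki], [B, §1.3].) Let $W$ be admissibly covered by affinoid spaces $W_1\subset W_2\subset\cdots$, each a Weierstrass domain in the next. Let $\mathcal G$ be coherent on $W$. Then $H^a(W_n,\mathcal G)=H^a(W,\mathcal G)=0$ for $a>0$, and $\varprojlim^1\mathcal G(W_n)=0$. The Berkovich and rigid topologies give the same coherent cohomology.

**(B)** (Poincaré lemma; [NS, (3.8), (3.9)] together with (A). See also [S1], [S2].) Let $T$ be an affine enlargement and $Z$ a fine log scheme over $T\bmod\pi$. Let $Z\to\mathcal T$ be a closed immersion into an affine, formally log smooth $p$-adic formal scheme over $T$. Let $W$ be its tube, that is, the generic fibre of the exactification. Then $\Gamma(W,\mathcal E\otimes\Omega^\bullet_{\mathcal T/T})$ computes the cohomology of $(Z/T)_{\rm conv}$ with coefficients in the pull-back of $E_T$. This is functorial in all the data.

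**(C)** ([J].) For inverse systems $\mathcal G=(\mathcal G_\delta)_{\delta\to0}$ of sheaves on a space $X$, let $H^a_{\rm cont}(X,\mathcal G)$ be the derived functors of $\varprojlim\Gamma(X,\mathcal G_\delta)$. There are exact sequences

$$0\to{\varprojlim}^1H^{a-1}(X,\mathcal G_\delta)\to H^a_{\rm cont}(X,\mathcal G)\to\varprojlim H^a(X,\mathcal G_\delta)\to0.$$

In particular, pro-isomorphic systems have the same $H^a_{\rm cont}$.

**Definition 2.1.** Let $T$ be an affine enlargement of $Y_N/S$, and let $F$ be an abelian sheaf on $U$. Define $(F\widehat\otimes E)(T)$ to be the group of families

$$s_y\in F_y\otimes_{\mathbb Z}\mathcal E(\,]\overline{\{y\}}[\,)\qquad(y\in U)$$

such that, whenever $z\in\overline{\{y\}}$, the elements $s_y$ and $s_z$ have the same image in $F_y\otimes\mathcal E(\,]\overline{\{z\}}[\,)$. For a sheaf $F$ on $Y$, apply this to $u^{-1}F$.

A morphism $g\colon T'\to T$ acts by $(g^*s)_{y'}:=g^*(s_{g(y')})$. Sections of $\mathcal E$ on tubes glue along Zariski coverings of $T$. Hence we obtain a sheaf $F\widehat\otimes E$ on the convergent site. It is left exact in $F$ and depends only on $F\otimes\mathbb Q$. There is an evident map $\nu\colon F\otimes E\to F\widehat\otimes E$, where $F\otimes E$ is $u^{-1}F\otimes E_T$ on $T$.

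Call an enlargement *punctual* if $u(U)$ is at most one point.

**Lemma 2.2.** *(1) For closed $Z\subset U$ we have $(\mathbb Z_Z\widehat\otimes E)(T)=\mathcal E(]Z[)$. For a closed immersion $i\colon Z\to Y$, with the induced log structure, we have $\mathbb Z_Z\widehat\otimes E=Ri_{{\rm conv}*}i^*_{\rm conv}E$.*

*(2) The map $\nu$ is an isomorphism on punctual enlargements.*

*(3) A section of $F\widehat\otimes E$ over $T$ is zero if its pull-back to every punctual enlargement over $T$ is zero.*

*Proof.* (1): The open sets $]\overline{\{y\}}[$ with $y\in Z$ cover $]Z[$. The intersection of two of them is covered by the sets $]\overline{\{z\}}[$ for their common specializations $z$. So a compatible family is the same as a section on $]Z[$. For the second assertion, apply (B) to $u^{-1}(Z)\to T$.

(2): Here $u^{-1}F$ is constant, and the argument of (1) applies with $Z=U$.

(3): For a closed point $z\in U$, the tube $]z[$ is the union of the generic fibres of the universal enlargements of $z$ in $T$. These are punctual, so $s_z=0$. Hence each $s_y$ vanishes on $]z[$ for all closed $z\in\overline{\{y\}}$. These open sets contain all rigid points of $]\overline{\{y\}}[$, so $s_y=0$. ∎

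Now write $T=\operatorname{Spf}\mathcal A$, $U=\operatorname{Spec}\mathcal A/I$ and $X:=T_K$. Fix $t_1,\dots,t_r\in\mathcal A$.

Let $\Sigma$ be the set of subsets of $\{1,\dots,r\}$, ordered by inclusion. A *diagram* is a covariant functor $\mathcal F$ from $\Sigma$ to finite dimensional $\mathbb Q$-vector spaces. It is the same as a sheaf on $\Sigma$, for the topology whose open sets are the upward closed ones. Define continuous maps $U\to\Sigma$ and $X\to\Sigma$ by

$$J(y):=\{i\mid t_i(y)\neq0\},\qquad J_\delta(x):=\{i\mid v(t_i(x))<\delta\}.$$

Let $\mathcal F_U$ and $\mathcal F_\delta$ be the inverse images of $\mathcal F$. For $\delta'<\delta$ we have $J_{\delta'}(x)\subset J_\delta(x)$, which gives a map $\mathcal F_{\delta'}\to\mathcal F_\delta$. The groups

$$h^a(\mathcal F):=H^a_{\rm cont}\big(X,(\mathcal F_\delta\otimes_{\mathbb Q}\mathcal E)_\delta\big)$$

form a cohomological functor of $\mathcal F$.

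**Proposition 2.3.** *(1) There is an isomorphism $h^0(\mathcal F)\simeq(\mathcal F_U\widehat\otimes E)(T)$, natural in $\mathcal F$ and compatible with pull-back along $T'\to T$.*

*(2) If $\mathcal F$ is a quotient of a constant diagram, then $h^a(\mathcal F)=0$ for all $a>0$.*

*Proof.* Let $g_1,\dots,g_l\in\mathcal A$ have common zero set $Z\subset U$. Put $X_\delta:=\{v(g_j)\geq\delta\text{ for all }j\}$. The open sets $\{v(g_j)>\delta'\text{ for all }j\}$ with $\delta'<\delta$ are cofinal among the neighbourhoods of this compact set, and (A) applies to them. Hence $\mathbb Q_{X_\delta}\otimes\mathcal E$ has no higher cohomology. The system of its global sections is pro-isomorphic to $(\mathcal E(X_\delta))_\delta$. By (A) and (C),

$$H^a_{\rm cont}(X,(\mathbb Q_{X_\delta}\otimes\mathcal E)_\delta)=\begin{cases}\mathcal E(]Z[)&(a=0),\\0&(a>0).\end{cases}\tag{2.3.1}$$

Let $\mathbb Q_{\subset J}$ be the diagram which is $\mathbb Q$ on the subsets of $J$ and zero elsewhere. Define $\mathbb Q_{\supset J}$ likewise with supersets. Let $Z_J\subset U$ be the zero set of the $t_i$ with $i\notin J$. By (2.3.1), $h^0(\mathbb Q_{\subset J})=\mathcal E(]Z_J[)$ and $h^a(\mathbb Q_{\subset J})=0$ for $a>0$.

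The natural map $\mathcal F\to\bigoplus_J\mathcal F(J)\otimes\mathbb Q_{\subset J}$ is injective, and it is bijective at the maximal elements of the support of $\mathcal F$. So every diagram has a right resolution of length at most $r$ by finite sums of the $\mathbb Q_{\subset J}$. In particular $h^a=0$ for $a>r$.

(1): For $y\in U$ and $J=J(y)$, the map $\mathcal F\to\mathcal F(J)\otimes\mathbb Q_{\subset J}$ gives

$$h^0(\mathcal F)\to\mathcal F(J)\otimes\mathcal E(]Z_J[)\to\mathcal F(J)\otimes\mathcal E(\,]\overline{\{y\}}[\,).$$

These maps are compatible with specialization. They define a natural map $h^0(\mathcal F)\to(\mathcal F_U\widehat\otimes E)(T)$ between left exact functors. It is bijective for $\mathbb Q_{\subset J}$ by (2.2)(1), hence for all $\mathcal F$.

(2): The sheaf $(\mathbb Q/\mathbb Q_{\supset J})_\delta$ is the constant sheaf on $X'_\delta:=\bigcup_{i\in J}\{v(t_i)\geq\delta\}$. With $g:=\prod_{i\in J}t_i$ we have

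$$\{v(g)\geq r\delta\}\subset X'_\delta\subset\{v(g)\geq\delta\}.$$

So (2.3.1) gives $h^a(\mathbb Q/\mathbb Q_{\supset J})=0$ for $a>0$. The same holds for the constant diagram $\mathbb Q$. Therefore $h^a(\mathbb Q_{\supset J})=0$ for $a\geq2$.

Every diagram is a quotient of a finite sum of the $\mathbb Q_{\supset J}$. By descending induction on $a$, we get $h^a=0$ on all diagrams for $a\geq2$. Thus $h^1$ is right exact, and it vanishes on constant diagrams. This proves (2). ∎

Say that a sheaf of $\mathbb Q$-vector spaces on $Y$ is *of finite type* if it is locally a quotient of a constant sheaf of finite rank. The sheaf $\Lambda^k\otimes\mathbb Q$ is of finite type.

**Corollary 2.4.** *The functor $\widehat\otimes E$ preserves short exact sequences of sheaves of finite type. If $F$ is of finite type, then $F\widehat\otimes E$ has a finite right resolution by finite sums of sheaves $\mathbb Z_Z\widehat\otimes E$ with $Z$ closed.*

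*Proof.* Let $0\to F_1\to F_2\to F_3\to0$ be such a sequence. On a small affine $U$, choose a surjection $V\to F_2$ from a constant sheaf of finite rank, such that a subspace $V_1\subset V$ maps onto $F_1$.

Since $U$ is noetherian, subsheaves of $V$ satisfy the ascending chain condition: the open sets where the rank is at least $d$ stabilize. So the kernel of $V\to F_2$ is generated by finitely many vectors $\lambda_i\in V$ over open sets $\{t_i\neq0\}$. Put $\mathcal F_2(J):=V/\langle\lambda_i\mid i\in J\rangle$. Let $\mathcal F_1$ be the image of $V_1$, and put $\mathcal F_3:=\mathcal F_2/\mathcal F_1$. Then $F_j=\mathcal F_{j,U}$, and the first assertion follows from (2.3).

This description also shows that $Y$ is a finite union of irreducible locally closed strata on which $F$ is constant. Let $y_j$ be their generic points. The map $F\to\bigoplus_jF_{y_j}\otimes\mathbb Q_{\overline{\{y_j\}}}$ is injective. Its cokernel is of finite type and vanishes at the generic points of the support of $F$. We conclude by induction on the dimension of the support. ∎

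## 3. Log de Rham complexes of toric tubes

In this section we assume $(*)$. Let $T$, $\mathcal A$, $I$ and $X$ be as in §2. Let $U_M$ be $U$ with the pull-back $M_U$ of $M$.

**Definition 3.1.** A *chart* of $T$ consists of the following data:

- fine monoids $Q\subset H$ such that $L:=H^{\rm gp}/Q^{\rm gp}$ is a free abelian group;
- compatible charts $Q\to N_T$ and $H\to M_U$, where $N_T$ is the log structure of $T$;
- generators $m_1,\dots,m_r$ of $H$, and lifts $t_i\in\mathcal A$ of their images in $\mathcal A/I$.

Charts exist locally on $T$. Indeed, choose a chart $Q\to N_T$ near $y$, and $n$ sections of $M_U$ generating $\overline M_y$. Let $H$ be the inverse image of $M_{U,y}$ under $Q^{\rm gp}\oplus\mathbb Z^n\to M^{\rm gp}_{U,y}$. Then $H$ is fine and gives a chart near $y$ [K, (2.10)], and $L=\mathbb Z^n$. Charts pull back along morphisms of enlargements.

Fix a chart. Write $a\colon Q\to\mathcal A$ for the structure map and $\overline m\in L$ for the class of $m\in H^{\rm gp}$. Every relation in $H$ among the $m_i$ and elements $q\in Q$ gives a congruence modulo $I$ among the $t_i$ and the $a(q)$.

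Let $H_J$ be the submonoid generated by the $m_i$ with $i\in J$. Let $L_J$ be the image of $H_J^{\rm gp}$ in $L$, and put $Q_J:=Q\cap H_J$. If $J=J(y)$, then $H_J$ is a face of $H$, and

$$\overline M_y=H/H_J,\qquad\overline N_y=Q/Q_J,\qquad M_y^{\rm gp}/N_y^{\rm gp}=L/L_J.$$

For such $J$, the inclusion $N\subset M$ and the condition $(*)$ give

$$Q^{\rm gp}\cap H_J^{\rm gp}=Q_J^{\rm gp},\tag{3.1.1}$$

$$m\in H\text{ has finite order prime to }p\text{ in }L/L_J\ \Longrightarrow\ m\in Q+H_J^{\rm gp}.\tag{3.1.2}$$

Put $\mathcal T:=\operatorname{Spf}(\mathcal A\widehat\otimes_{\mathbb Z[Q]}\mathbb Z[H])$, with the log structure defined by $H$. Write $x^m$ for the monomial of $m$, and $x_i:=x^{m_i}$. By [K, (3.5)], $\mathcal T$ is formally log smooth over $T$. We have $\Omega^1_{\mathcal T/T}=\mathcal O\otimes L$ and $d\log x^m=\overline m$.

The immersion $U_M\to\mathcal T$ is exact and closed. Its tube $W$ is the union of the affinoid spaces

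$$W_\delta:=\{v(x_i-t_i)\geq\delta\text{ for all }i\}\subset\mathcal T_K.$$

For an affinoid domain $X'\subset X$ with algebra $A'$, put

$$O_\delta:=\mathcal O(W_\delta\times_XX'),\qquad{\rm DR}(O_\delta):=O_\delta\otimes\textstyle\bigwedge^\bullet L.$$

The latter is the log de Rham complex over $A'$. It receives a natural map from the complex $A'\otimes\bigwedge^\bullet L$ with zero differential.

The following is the key proposition.

**Proposition 3.2.** *There is an integer $C\geq8$, depending only on $T$ and the chart, with the following property. Let $J\in\Sigma$ and $\gamma\leq1/C$. Let $X'$ be a non-empty affinoid domain on which*

$$v(t_i)\leq\gamma/C\quad(i\in J),\qquad v(t_i)\geq C\gamma\quad(i\notin J).\tag{3.2.1}$$

*Then there is an $A'$-linear morphism of complexes $\sigma\colon{\rm DR}(O_\gamma)\to A'\otimes\bigwedge^\bullet L$ such that:*

*(1) The restriction ${\rm DR}(O_\gamma)\to{\rm DR}(O_{8\gamma})$ is $A'$-linearly homotopic to $\sigma$ followed by the natural map.*

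*(2) The endomorphism of $A'\otimes\bigwedge^\bullet L$ induced by $\sigma$ commutes with the projection to $A'\otimes\bigwedge^\bullet(L/L_J)$.*

*Proof.* Choose $0<c\leq1$ such that $v(f)\geq c$ on $X$ for all $f\in I$. Since $\gamma\leq1/C$, we have $\min(c,C\gamma)\geq cC\gamma$. Below we make finitely many choices for each $J$, all independent of $C$, $\gamma$ and $X'$. The constants implied in $O(\gamma/C)$ depend only on these choices. We take $C$ large enough for the finitely many resulting inequalities.

*Step 1: $J=J(y)$ for some $y\in U$.* Otherwise some power of $\prod_{i\in J}t_i$ lies in $I+(t_i\mid i\notin J)$. Taking valuations on $X'$ gives $O(\gamma/C)\geq cC\gamma$, which is false for large $C$. So (3.1.1) and (3.1.2) are available.

*Step 2: the part of degree zero.* Choose a basis $e_1,\dots,e_n$ of $L$ and positive integers $d_1,\dots,d_s$ such that the $d_je_j$ $(j\leq s)$ form a basis of $L_J$. Put $d_j:=0$ for $j>s$. Choose lifts $f_j=\sum_{i\in J}b_{ji}m_i\in H_J^{\rm gp}$ of $d_je_j$ for $j\leq s$. By (3.1.1),

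$$H_J^{\rm gp}=Q_J^{\rm gp}\oplus\textstyle\bigoplus_j\mathbb Zf_j.$$

For $g\in Q_J$, the element $a(g)$ is congruent modulo $I$ to a monomial in the $t_i$ with $i\in J$. So $v(a(g))=O(\gamma/C)$ on $X'$ for each generator $g$ of $Q_J$. In particular $a(Q_J)$ consists of units of $A'$.

The ring $B:=A'\otimes_{\mathbb Z[Q]}\mathbb Z[H+H_J^{\rm gp}]$ is graded by $L/L_J$. By (3.1.2), its part of degree zero is

$$B_0=A'\otimes_{\mathbb Z[Q]}\mathbb Z[Q+H_J^{\rm gp}]=A'[z_1^{\pm1},\dots,z_s^{\pm1}],\qquad z_j:=\prod_{i\in J}(x_i/t_i)^{b_{ji}}.$$

Let $D_\delta\supset B_0$ be the algebra of the polydisc $\{v(z_j-1)\geq\delta\text{ for all }j\}$ over $X'$. For $\delta\geq\gamma$ and $i\in J$, we have $v(x_i/t_i-1)\geq\delta/2$ on $W_\delta\times_XX'$. Hence $B_0\to O_\delta$ extends to a map $\iota\colon D_{\delta/2}\to O_\delta$.

*Step 3: two estimates on the polydisc of $D_{2\gamma}$.* First,

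$$v(x_i-t_i)>\gamma\qquad(i\in J).\tag{3.2.2}$$

To see this, write $m_i=g-g'+\sum_jk_jf_j$ with $g,g'\in Q_J$. Then $x_i=w_iz^{\mathbf k}$, where

$$w_i=a(g)a(g')^{-1}\prod_{j}\prod_{l\in J}t_l^{k_jb_{jl}}\in A'.$$

Clear denominators and use the congruence attached to this relation. This gives $v(w_i-t_i)\geq c-O(\gamma/C)\geq2\gamma$. So $v(w_i)\geq0$, and $x_i-t_i=w_i(z^{\mathbf k}-1)+(w_i-t_i)$ has valuation at least $2\gamma$. This proves (3.2.2). It follows that $v(x_i)=v(t_i)$ for $i\in J$.

Next let $\Gamma$ be the monoid of those $\mathbf n=(n_i)_{i\notin J}$, $n_i\in\mathbb N$, for which $x^{\mathbf n}:=\prod x_i^{n_i}$ has degree zero. It is finitely generated by Gordan's lemma. For $\mathbf n$ in a fixed finite set of non-zero generators, we claim

$$v(x^{\mathbf n})>|\mathbf n|\gamma.\tag{3.2.3}$$

By (3.1.2), $\sum_{i\notin J}n_im_i=q+\sum_{i\in J}b_im_i$ with $q\in Q$ and $b_i\in\mathbb Z$. Since $H_J$ is a face, $q\notin H_J$. So $a(q)$ is congruent modulo $I$ to a monomial divisible by some $t_i$ with $i\notin J$. Hence $v(x^{\mathbf n})\geq cC\gamma-O(\gamma/C)$, which proves (3.2.3).

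*Step 4: the projection to degree zero.* Write $A'\otimes_{\mathbb Z[Q]}\mathbb Z[H]=A'[X_1,\dots,X_r]/\mathfrak a$, with $X_i\mapsto x_i$. Put $\xi_i:=X_i-t_i$ for $i\in J$, and $\xi_i:=X_i$ for $i\notin J$. Choose a Banach algebra norm on $A'$ with $\|t_i\|\leq1$ for all $i$.

Let $\mathbb T_\delta$ be the completion of $A'[\xi]$ for the norm $\|\sum a_{\mathbf n}\xi^{\mathbf n}\|=\max\|a_{\mathbf n}\|p^{-\delta|\mathbf n|}$. By (3.2.1), $O_\delta=\mathbb T_\delta/\mathfrak a\mathbb T_\delta$ for $\delta\leq8\gamma$. We give $O_\delta$ the quotient norm.

The $\xi_i$ and the ideal $\mathfrak a$ are homogeneous for the grading by $L/L_J$. So there are projectors ${\rm pr}_\lambda$ on $O_\gamma$, for $\lambda\in L/L_J$, of norm at most one. They satisfy $f=\sum_\lambda{\rm pr}_\lambda f$ for all $f$.

Consider the $A'$-linear map $A'[\xi]\to B\to B_0\subset D_{2\gamma}$, where the second arrow takes the part of degree zero. A monomial $\xi^{\mathbf n}$ of degree zero maps to a product of the finitely many elements occurring in (3.2.2) and (3.2.3). Those inequalities bound their spectral radii strictly. So the image of $\xi^{\mathbf n}$ has norm at most ${\rm const}\cdot p^{-\gamma|\mathbf n|}$. The map is therefore bounded, and it kills $\mathfrak a$. It extends to

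$$\Pi\colon O_\gamma\to D_{2\gamma},\qquad\iota\circ\Pi={\rm res}\circ{\rm pr}_0\colon O_\gamma\to O_{4\gamma}.$$

Let $\theta_1,\dots,\theta_n$ be the basis dual to $(e_j)$. We let $\theta_j$ act as the $A'$-linear derivation $x^m\mapsto\theta_j(\overline m)x^m$. The de Rham differential is $d=\sum_j\theta_j\otimes(e_j\wedge\,\cdot\,)$, and the same formula defines ${\rm DR}(D_\delta)$. The maps $\iota$, $\Pi$ and ${\rm pr}_\lambda$ commute with the $\theta_j$, so they give morphisms of complexes.

*Step 5: the non-zero degrees.* Let $\lambda\neq0$ be the degree of a monomial $x^{\mathbf n}$ in the $x_i$ with $i\notin J$. Choose $\mathbf n$ with $\ell(\lambda):=|\mathbf n|$ minimal, and put $\widetilde\lambda:=\sum n_i\overline m_i\in L$. By (3.1.2), no multiple of $\widetilde\lambda$ by an integer prime to $p$ lies in $L_J$. Hence there is an index $j=j(\lambda)$ for which the integer $\mu:=\theta_j(\widetilde\lambda)$ satisfies $|\mu|>|d_j|$. Thus $|d_j|\leq|\mu|/p$.

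On $\mathbb T_\gamma$, the derivation $\theta_j$ lifts to $\sum_i\theta_j(\overline m_i)X_i\partial/\partial X_i$. We estimate it on the part of degree $\lambda$.

- The terms with $i\notin J$ together multiply each monomial in $\xi$ by an integer congruent to $\mu$ modulo $d_j$.
- For $i\in J$ we have $\theta_j(\overline m_i)\in d_j\mathbb Z$, and $X_i\partial/\partial X_i=(\xi_i+t_i)\partial/\partial\xi_i$ has norm at most $p^\gamma$.

Since $\gamma<1$, we obtain

$$\|\theta_j-\mu\|\leq|d_j|p^\gamma<|\mu|\quad\text{on }{\rm pr}_\lambda O_\gamma.$$

So $\theta_j$ is invertible there, by the geometric series. Its inverse has norm at most $|\mu|^{-1}$. This is at most the ordinary absolute value of $\mu$, hence at most ${\rm const}\cdot\ell(\lambda)$.

On the other hand, the restriction ${\rm pr}_\lambda O_\gamma\to O_{4\gamma}$ has norm at most $p^{-3\gamma\ell(\lambda)}$. Let $i_j$ denote contraction with $\theta_j$ on $\bigwedge^\bullet L$. Then

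$$h:=\sum_{\lambda\neq0}\big({\rm res}\circ\theta_{j(\lambda)}^{-1}\circ{\rm pr}_\lambda\big)\otimes i_{j(\lambda)}\colon{\rm DR}(O_\gamma)\to{\rm DR}(O_{4\gamma})$$

converges. Cartan's formula $di_j+i_jd=\theta_j$ gives $dh+hd={\rm res}-\iota\Pi$.

*Step 6: the polydisc.* Put $L'':=\bigoplus_{j>s}\mathbb Ze_j$. Since $d\log z_j=d_je_j$, we have

$${\rm DR}(D_\delta)=\Omega^\bullet_{D_\delta/A'}\otimes\textstyle\bigwedge^\bullet L''.$$

Let ${\rm ev}\colon{\rm DR}(D_{2\gamma})\to A'\otimes\bigwedge^\bullet L''$ be the pull-back along the section $z=1$. The usual homotopy by integration converges after shrinking the radius. So the restriction ${\rm DR}(D_{2\gamma})\to{\rm DR}(D_{4\gamma})$ is homotopic to ${\rm ev}$ followed by the inclusion.

Put $\sigma:={\rm ev}\circ\Pi$. Then (1) follows from this and Step 5, using $\iota\colon D_{4\gamma}\to O_{8\gamma}$. On $A'\otimes\bigwedge^\bullet L$, the map $\sigma$ is induced by the projection $L\to L''$ along $e_1,\dots,e_s$. This gives (2). ∎

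Let $\mathcal C_\delta$ be the direct image on $X$ of the complex $\mathcal E\otimes\Omega^\bullet_{\mathcal T/T}$ on $W_\delta$. Its stalk at $x$ is the direct limit of the complexes $\mathcal E(X')\otimes_{A'}{\rm DR}(O_\delta)$, over the affinoid neighbourhoods $X'$ of $x$. Let $\mathcal F^k$ be the diagram

$$J\mapsto\textstyle\bigwedge^k(L/L_J)\otimes\mathbb Q.$$

It is a quotient of a constant diagram, and $\mathcal F^k_U=u^{-1}\Lambda^k\otimes\mathbb Q$.

If $i\in J_\delta(x)$, then $\log(x_i/t_i)$ converges on $W_\delta$ over a neighbourhood of $x$, and its differential is $\overline m_i$. So the natural map $\bigwedge^kL\otimes\mathcal E\to\mathcal H^k(\mathcal C_\delta)$ factors through

$$\phi_\delta\colon\mathcal F^k_\delta\otimes\mathcal E\to\mathcal H^k(\mathcal C_\delta).$$

**Proposition 3.3.** *The system $(\phi_\delta)$ is a pro-isomorphism. More precisely, let $\delta\leq1$ and $\delta':=\delta C^{-3r-1}$. Then the transition maps from $\delta'$ to $\delta$ vanish on ${\rm Ker}\,\phi_{\delta'}$ and on ${\rm Coker}\,\phi_{\delta'}$.*

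*Proof.* We check this on the stalk at $x\in X$. Put $\gamma_l:=\delta C^{-3l-1}$ for $0\leq l\leq r$. The $r+1$ intervals $[\gamma_l/C,\,C\gamma_l]$ are disjoint. So one of them, say that of $\gamma=\gamma_l$, contains none of the $r$ numbers $v(t_i(x))$.

Put $J:=J_\gamma(x)$. Then (3.2.1) holds on all sufficiently small affinoid neighbourhoods of $x$. Moreover

$$W_\delta\subset W_{8\gamma}\subset W_\gamma\subset W_{\delta'},\qquad J\subset J_\delta(x).$$

Tensor (3.2) with $\mathcal E(X')$ over $A'$. By (3.2)(1), every class in $\mathcal H^k(\mathcal C_{\delta'})_x$ restricts to the image of $\phi_\delta$.

Suppose that $\omega\in\bigwedge^kL\otimes\mathcal E_x$ is exact in $\mathcal C_{\delta',x}$. Then $\sigma(\omega)=0$. By (3.2)(2), $\omega$ vanishes in $\mathcal F^k(J)\otimes\mathcal E_x$, and hence in $\mathcal F^k(J_\delta(x))\otimes\mathcal E_x$. ∎

## 4. $p$-adic purity

For an enlargement $T$ of $Y_N/S$, the localization of $(Y_M/S)_{\rm conv}$ at $\epsilon^{-1}T$ is $(U_M/T)_{\rm conv}$, by the definition of the sites. So $R^k\epsilon_*\epsilon^*E$ is the sheaf associated to

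$$T\mapsto H^k((U_M/T)_{\rm conv},\epsilon^*E).$$

On $(U_M/T)_{\rm conv}$, the isocrystal $\epsilon^*E$ is the pull-back of $E_T$. Thus (B) applies.

We first define the classes occurring in (1.1). Lift local sections $m_j$ of $M_U$ to sections $\widetilde m_j$ on the exactification of an embedding as in (B). Take the class of $e\,d\log\widetilde m_1\wedge\dots\wedge d\log\widetilde m_k$.

Two lifts differ by a function congruent to $1$ modulo the ideal of $U$, and its logarithm converges on the tube. Two embeddings are compared through their product. So the class is independent of the choices. Sections of $N$ lift to $T$, where their $d\log$ vanishes. We obtain a morphism

$${\rm cl}\colon\Lambda^k\otimes E\to R^k\epsilon_*\epsilon^*E.$$

**Theorem 4.1.** *Assume $(*)$, and let $T$ be an affine enlargement with a chart. There is an isomorphism*

$$\rho_T\colon H^k((U_M/T)_{\rm conv},\epsilon^*E)\overset{\sim}{\longrightarrow}(\Lambda^k\widehat\otimes E)(T).$$

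*It is compatible with pull-back along any morphism $T'\to T$ of affine enlargements, where $T'$ has the induced chart. On $\bigwedge^kL\otimes E(T)$ it satisfies $\rho_T\circ{\rm cl}=\nu$.*

*Proof.* By (A), the higher direct images of coherent sheaves under $W_\delta\to X$ vanish. By (A) and (C), the terms of the system $\mathcal C=(\mathcal C_\delta)$ have no higher continuous cohomology. So $H^k_{\rm cont}(X,\mathcal C)$ is the $k$-th cohomology of $\Gamma(W,\mathcal E\otimes\Omega^\bullet_{\mathcal T/T})$. By (B), this is the source of $\rho_T$.

By (3.3), the hypercohomology spectral sequence takes the form

$$E_2^{a,b}=h^a(\mathcal F^b)\Longrightarrow H^{a+b}_{\rm cont}(X,\mathcal C).$$

By (2.3)(2), $E_2^{a,b}=0$ for $a>0$. By (2.3)(1), $E_2^{0,k}=(\Lambda^k\widehat\otimes E)(T)$. Let $\rho_T$ be the edge morphism. The two compatibilities follow from the constructions of $\phi_\delta$ and of (2.3)(1). ∎

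*Proof of (1.1).* Apply (4.1) to the affine open subschemes of an enlargement $T$ with a chart. We get an isomorphism of Zariski sheaves

$$\rho_T\colon(R^k\epsilon_*\epsilon^*E)_T\to(\Lambda^k\widehat\otimes E)_T,\qquad\rho_T\circ{\rm cl}=\nu.$$

If $T$ is punctual, then $\nu$ is an isomorphism by (2.2)(2). In that case ${\rm cl}$ is an isomorphism too, and $\rho_T=\nu\circ{\rm cl}^{-1}$ does not depend on the chart.

For general $T$, the maps given by two charts therefore agree after pull-back to every punctual enlargement. By (2.2)(3) they agree. So the $\rho_T$ are compatible with all morphisms of enlargements, and they glue to (1.1.1). The same argument proves the uniqueness. ∎

*Proof of (1.4).* (1): Use the Leray spectral sequence for $\epsilon$, together with (1.1), (2.2)(1) and (2.4).

(2): Take $N$ trivial and $\pi$ a uniformizer. By (1) and (2.2)(1), it suffices to show that the convergent cohomology of a closed subscheme $Z\subset Y$ is finite dimensional. Since $Z$ is proper, this is its rigid cohomology [S1, §2.3]. Rigid cohomology is finite dimensional [Ke]. ∎

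**Example 4.2.** Let $Y$ be the toric cone $xy=zw$ over $\kappa$, with its toric log structure and with $N$ trivial. Let $o$ be the vertex, and let $D_1,\dots,D_4$ be the boundary divisors in cyclic order. Then $\Lambda^1\otimes\mathbb Q$ is the kernel of the alternating sum $\bigoplus_i\mathbb Q_{D_i}\to\mathbb Q_o$. Omitting direct images from the notation, we get

$$R^1\epsilon_*\mathcal K={\rm Ker}\Big(\bigoplus_{i=1}^4\mathcal K_{D_i/S}\to\mathcal K_{o/S}\Big),\qquad R^3\epsilon_*\mathcal K\simeq\mathcal K_{o/S}.$$

## 5. Comparison theorem

Let $Y_M\to\mathcal P$ be as in (1.3). For an affine enlargement $T$ of $Y_N/S$, let $W_T$ be the tube of $U_M$ in $T\times_S\mathcal P$. Put

$$C_{\rm conv}(E)(T):=\Gamma(W_T,\mathcal E\otimes\Omega^\bullet_{\mathcal P/S}).$$

This complex is the direct image under $\epsilon$ of the linearized de Rham complex of $\epsilon^*E$. That complex resolves $\epsilon^*E$ and has $\epsilon_*$-acyclic terms [NS, (3.8), (5.5)]. So $C_{\rm conv}(E)$ represents $R\epsilon_*\epsilon^*E$.

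Define $P_k$ in degree $i$ as follows. It is zero for $k<0$, and it is everything for $i\leq k$. For $0\leq k<i$, it consists of the sections of the coherent subsheaf generated by the forms

$$e\,df_1\wedge\dots\wedge df_{i-k}\wedge\omega.$$

Here the $f_j$ are local functions on $W_T$, and $\omega$ is a log form of degree $k$. For an SNCD this is the filtration of [NS, §6].

*Proof of (1.3).* The hypothesis implies $(*)$, since $M_y\cap N_y^{\rm gp}=N_y$ for a face. We have $\tau_k\subset P_k$, and this inclusion induces isomorphisms on $\mathcal H^i$ for $i\leq k$. It remains to prove that $\mathcal H^i(P_k)=0$ for $i>k\geq0$. This is local on $T$.

We may replace $T\times_S\mathcal P$ by any other formally log smooth embedding of $U_M$ over $T$. Indeed, compare two embeddings with their product. The projections between the exactifications are strict and formally smooth. So, locally on $T$, the tube of the product is the product of either tube with an open polydisc (weak fibration theorem; see [NS, (2.12)] and its proof). Its $P_k$ is obtained from that of the factor by tensoring with the de Rham complex of the polydisc. Integration on the polydisc shows that the two complexes $P_k$ are homotopy equivalent.

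We therefore use the embedding $\mathcal T$ of §3, and we return to the proof of (3.2). In degree $i$, the module $P_k{\rm DR}(O_\delta)$ is generated by the forms

$$x_{a_1}\cdots x_{a_{i-k}}\ \overline m_{a_1}\wedge\dots\wedge\overline m_{a_{i-k}}\wedge\omega,\qquad\omega\in\textstyle\bigwedge^kL.\tag{5.0.1}$$

It is closed, being finitely generated. The subcomplex $P_k$ is stable under ${\rm pr}_\lambda$, $\theta_j$ and $i_j$. It is therefore stable under the series defining $\theta_j^{-1}$ in Step 5. So the homotopy $h$ preserves $P_k$.

Put $P_k{\rm DR}(D_\delta):=\Omega^\bullet_{D_\delta/A'}\otimes\bigwedge^{\leq k}L''$. The map $\iota$ and the homotopy of Step 6 preserve $P_k$.

So does $\Pi$. Indeed, suppose that $m_a+m$ has degree zero, with $m\in H$. By (3.1.2), its image in $\overline M_y$ lies in the face $\overline N_y$. So $m_a$ has degree zero. Thus $\Pi$ kills every multiple of (5.0.1) unless all the $\overline m_{a_j}$ lie in $L_J$. In that case the image lies in $P_k{\rm DR}(D_{2\gamma})$.

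Finally, ${\rm ev}$ kills $P_k$ in degrees $i>k$. Hence ${\rm DR}(O_\gamma)\to{\rm DR}(O_{8\gamma})$ is null-homotopic on $P_k$ in those degrees. All maps involved are $A'$-linear, so this remains true with coefficients in $\mathcal E(X')$.

The pigeonhole argument of (3.3) now shows that the system $\mathcal H^i(P_k\mathcal C_\delta)$ is pro-zero for $i>k$. For $i\leq k$ it equals $\mathcal H^i(\mathcal C_\delta)$, which has no higher continuous cohomology by (3.3) and (2.3). The spectral sequence used in (4.1) gives $H^i(\Gamma(W,P_k))=0$ for $i>k$. ∎

**Remark 5.1.** The hypothesis of (1.3) cannot be weakened to $(*)$. Let $S=\operatorname{Spf}\mathcal V$ with the log structure $1\mapsto\pi$. Let $Y_M$ be the singular point of the special fibre of $xy=\pi$, and let $N$ be the log structure of the base. Then $(*)$ holds. However, the form $d\log x=\pi^{-1}y\,dx$ lies in $P_0$, and its class is non-zero by (1.1).

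## 6. The converse of the purity

*Proof of (1.2).* By (1.1), condition (1) implies (2). The case $k=0$ of (2) gives (3). Assume that $(*)$ fails at a point $y$. We show that (3) fails.

Using charts, the pair $\overline N\subset\overline M$ is constant along a locally closed stratum containing $y$. So we may assume that $y$ is closed. Write $\overline N\subset\overline M$ for the stalks at $y$.

Since $S$ is flat over $\mathcal V$, we can find a finite extension $\mathcal V'$ of $\mathcal V$, with residue field $\kappa'$, and compatible morphisms

$$\operatorname{Spf}\mathcal V'\to S,\qquad U:=\operatorname{Spec}\kappa'\to Y,$$

the latter with image $y$. The group $\overline\kappa^*$ is divisible. So after enlarging $\mathcal V'$ we have $M_U=\overline M\oplus\kappa'^*$, and then $N_U=\overline N\oplus\kappa'^*$.

Let $T$ be $\operatorname{Spf}\mathcal V'$, with the log structure defined by sending all non-zero elements of $\overline N$ to $0$. Since $S$ has trivial log structure, $T$ is an enlargement of $Y_N/S$.

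Choose $m\in\overline M\setminus\overline N$ and $n$ prime to $p$ with $nm\in\overline N^{\rm gp}$. If $m=q+m'$ with $q\in\overline N$ and $m'\in\overline M$, then $m'$ has the same two properties. An element of a sharp fine monoid has only finitely many divisors. So we may assume that no non-zero element of $\overline N$ divides $m$.

Let $T'$ be an enlargement of $U_M/T$, with ideal $\mathcal I'$. The group $1+\mathcal I'$ is uniquely $n$-divisible. So $m$ has a unique lift $\widetilde m\in M_{T'}$ whose $n$-th power is the image of $nm\in N_T^{\rm gp}$. The images of these lifts in $\mathcal O_{T'}$ define a section

$$s\in H^0((U_M/T)_{\rm conv},\mathcal K)=(\epsilon_*\mathcal K)(T).$$

Now take

$$T':=\operatorname{Spf}\Big(\mathcal V'[\overline M]\big/(x^{m'}\mid m'\text{ does not divide }m)\Big),$$

with the log structure defined by $\overline M$. It is finite and flat over $\mathcal V'$, and its closed point is $U_M$. It maps to $T$, because $x^q=0$ for all non-zero $q\in\overline N$. So it is an enlargement of $U_M/T$.

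On $T'$ we have $s=x^m$, which is a non-zero nilpotent element. Hence $s$ does not come from the field $\mathcal K(T)$, and (3) fails. ∎

**Remark 6.1.** The coefficient in (1.1) cannot be replaced by an arbitrary isocrystal on $Y_M$, even a unipotent one.

Let $S=\operatorname{Spf}\mathcal V$ with trivial log structure. Let $Y=\operatorname{Spec}\kappa[t]$, with $M$ defined by the origin $o$ and with $N$ trivial. Let $\mathcal L$ be the extension of $\mathcal K$ by $\mathcal K$ with class $d\log t$. By (1.1), the long exact sequence gives an injection

$${\rm Coker}\big(\mathcal K_{Y/S}\to\mathbb Z_o\widehat\otimes\mathcal K_{Y/S}\big)\longrightarrow R^1\epsilon_*\mathcal L.$$

On the enlargement $\operatorname{Spf}\mathcal V\langle t\rangle$, an unbounded function on the disc $|t|<1$ gives a non-zero section of this cokernel. The cokernel vanishes on all punctual enlargements. By (2.2)(3), $R^1\epsilon_*\mathcal L$ does not embed in any sheaf of the form $F\widehat\otimes E$.
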